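\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{enumitem}
\setlist{nolistsep}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\op}{\diamond}
\newcommand{\wlhd}{\mathbin{\widetilde{\lhd}}}
\newcommand{\T}{\mathcal S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\f}{\varphi}

\begin{document}

\title{A short route to the qualgebra invariants\\ of knotted $3$-valent graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Qualgebras and squandles are quandles with one extra operation, designed by V.~Lebed for coloring knotted $3$-valent graphs. We give short proofs of her main results: the invariance of colorings and of $2$-cocycle weights, the classification in size~$4$, and the computation of second cohomology in that size. One argument treats both structures and all oriented Reidemeister moves, without a generating set of moves. The result on weights follows by applying it to a larger set of colors. The cohomology computations extend to arbitrary coefficients for the non-trivial size~$4$ qualgebras, and to all finite squandles over~$\ZZ$.
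\end{abstract}

\section{Introduction}

Let $\lhd$ be a binary operation on a set~$Q$, and let $\T_b$ be the \textit{translation} $a\mapsto a\lhd b$. Translations act on the right, so that $a\T_b\T_c=(a\lhd b)\lhd c$. One calls $Q$ a \textit{quandle} if the following algebraic versions of the Reidemeister moves hold \cite{Joyce,Matveev}:
\begin{align}
&\text{RI} && a\lhd a=a, \label{E:Idem}\tag{$Q_{Idem}$}\\
&\text{RII} && \text{every $\T_b$ is bijective}, \label{E:Inv}\tag{$Q_{Inv}$}\\
&\text{RIII} && \T_a\T_b=\T_b\T_{a\lhd b}. \label{E:SD}\tag{$Q_{SD}$}
\end{align}
To pass from knots to knotted $3$-valent graphs, V.~Lebed~\cite{Lebed} introduced two richer structures. A \textit{qualgebra} is a quandle with a product~$\op$ such that
\begin{align}
&\text{RIV} && \T_{a\op b}=\T_a\T_b, \label{E:Comp}\tag{$QA_{Comp}$}\\
&\text{RVI} && (a\op b)\lhd d=(a\lhd d)\op(b\lhd d), \label{E:D}\tag{$QA_D$}\\
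&\text{RV} && a\op b=b\op(a\lhd b). \label{E:Comm}\tag{$QA_{Comm}$}
\end{align}
A \textit{squandle} is a quandle with a map $a\mapsto a^2$ such that
\begin{align}
&\text{RIV} && \T_{a^2}=\T_a^2, \label{E:SQ1}\tag{$SQ_1$}\\
&\text{RVI} && a^2\lhd d=(a\lhd d)^2. \label{E:SQ2}\tag{$SQ_2$}
\end{align}
Groups, with $a\lhd b=b^{-1}ab$, are examples of both, and every qualgebra is a squandle via $a^2=a\op a$. Diagrams are colored as in Figure~\ref{pic:Rules}, with $c=a\op b$ for a qualgebra, and with $b=a$, $c=a^2$ for a squandle.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,font=\small]
\draw (0,1) node[above]{$a$} -- (0.4,0.6);
\draw (0.6,0.4) -- (1,0) node[below]{$a\lhd b$};
\draw[->] (1,1) node[above]{$b$} -- (0,0) node[below]{$b$};
\begin{scope}[xshift=3.5cm]
\draw[->] (0,1) node[above]{$a$} -- (0.3,0.7);
\draw[->] (1,1) node[above]{$b$} -- (0.7,0.7);
\draw (0,1) -- (0.5,0.5) -- (1,1);
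\draw[->] (0.5,0.5) -- (0.5,0) node[below]{$c$};
\node at (1.5,0.4) {zip};
\end{scope}
\begin{scope}[xshift=7cm]
\draw[->] (0.5,1) node[above]{$c$} -- (0.5,0.65);
\draw (0.5,1) -- (0.5,0.5);
\draw[->] (0.5,0.5) -- (0,0) node[below]{$a$};
\draw[->] (0.5,0.5) -- (1,0) node[below]{$b$};
\node at (1.6,0.4) {unzip};
\end{scope}
\end{tikzpicture}
\caption{Colors at a crossing (with either direction of the under-strand) and at a vertex}\label{pic:Rules}
\end{figure}

The main result of~\cite{Lebed} is that \textbf{these structures yield invariants of graphs}. It has two parts:
\begin{enumerate}
\item the colorings are compatible with the Reidemeister moves for graphs if and only if the qualgebra, respectively squandle, axioms hold \cite[3.7, 3.9, 4.8, 4.9]{Lebed};
\item weights put on crossings and vertices are compatible with these moves if and only if they form a $2$-cocycle, and $2$-coboundaries have total weight zero \cite[6.1, 6.3, 6.12, 6.18, 6.19, 6.21]{Lebed}.
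\end{enumerate}
It is complemented by a \textbf{description of the smallest non-trivial structures}:
\begin{enumerate}[resume]
\item they have $4$ elements, and there are nine such qualgebras and four such squandles \cite[5.8, 5.10, 5.13]{Lebed};
\item their second cohomology is $\ZZ^4\oplus\ZZ/2$ for the qualgebras, and $\ZZ/2$ or $(\ZZ/2)^2$ for the squandles \cite[6.9, 6.15, 6.24]{Lebed}.
\end{enumerate}
We give shorter proofs of all four assertions. The only outside result they need is the Reidemeister theorem for graphs.

The original proof of 1 and~2 imports the case of knots and reduces the oriented vertex moves to six by sequences of pictures. It then checks these six once for colors and again for weights, and leaves squandles to analogy. We replace all of this by one criterion, valid for an arbitrary set of allowed triples $(a,b,c)$. Its proof never distinguishes the orientations of a move, apart from one final line for zips and unzips. Assertion~2 is this criterion for the set of colors $Q\times A$, where $A$ is the group of weights. For~3, one dichotomy classifies both structures at once. For~4, a normalization by coboundaries replaces the solution of a linear system and the changes of basis that follow it.

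Section~\ref{sec:Gen} fixes the vocabulary. The criterion and assertion~1 occupy Section~\ref{sec:Col}, which begins with the earlier work we draw on. Section~\ref{sec:Four} contains the classification, and Section~\ref{sec:Coc} deals with weights and cohomology. In the appendix, a small example replaces the normal form argument used in~\cite{Lebed} for free associative qualgebras.

\section{Colorings and weights: generalities}\label{sec:Gen}

\subsection*{Diagrams and moves}

By a \textit{graph} we mean a finite $3$-valent graph, tamely embedded in~$\RR^3$ and \textit{well-oriented}: each vertex is a zip or an unzip (Figure~\ref{pic:Rules}). Crossings and vertices are the \textit{special points} of a diagram, and they cut it into \textit{arcs}.

By \cite{Kauffman,Yamada,Yetter}, two diagrams represent isotopic graphs if and only if they are related by planar isotopies and by the following moves and their inverses.
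\begin{itemize}
\item RI: a kink is added to a strand.
\item RII, RIII, RIV: a strand $\ell$ slides \textit{under} a piece of diagram, which is respectively a strand, a crossing, or a vertex.
\item RVI: a strand $\ell$ slides \textit{over} a vertex.
\item RV: two of the edges at a vertex are twisted, creating one crossing of either sign.
\end{itemize}
Orientations are carried along, and we allow every well-oriented version of every move. A move takes place in a disc. Its two \textit{sides} are sub-diagrams with the same \textit{ends} on the boundary circle.

\subsection*{Topological rules and Boltzmann weights}

Fix a set $Q$ with a binary operation~$\lhd$, and a subset $R\subseteq Q^3$. A \textit{coloring} labels the arcs by elements of~$Q$ as in Figure~\ref{pic:Rules}, with $(a,b,c)\in R$ at each vertex. Thus a strand passing under a strand of color~$b$, from the right of the latter to its left, has its color changed by~$\T_b$.

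A \textit{weight function} assigns an element of an Abelian group~$A$ to each colored special point. The \textit{weight} of a colored (sub-)diagram is the sum of these elements. The following notions are those of \cite[2.1, 2.5]{Lebed}.

\begin{definition}
The rules $(Q,R)$ are \emph{topological} if, for every move, each coloring of either side has the same end colors as exactly one coloring of the other side. A weight function is then \emph{Boltzmann} if such corresponding colorings always have equal weights.
\end{definition}

For topological rules, a sequence of moves induces a bijection between colorings, and this bijection preserves Boltzmann weights. Hence \textit{the number of colorings and the multi-set of their weights are invariants of graphs}.

\section{Coloring invariants of knotted $3$-valent graphs}\label{sec:Col}

\subsection*{Vertex rules: earlier work}

M.~Niebrzydowski~\cite{Nieb} colored graphs by requiring the product of the translations around each vertex to be trivial, as in the Wirtinger presentation. K.~Oshiro~\cite{Oshiro} allowed more general vertex conditions, given by sets of tuples called \textit{pallets}. We borrow both ideas, and the set $V$ below plays the role of a pallet. For well-oriented graphs, the proof in~\cite{Lebed} rests on a generating set of oriented moves; such sets are also described in \cite[Lemma~1]{GNT}. Our substitute for this reduction is the one-line computation~\eqref{E:Twist}.

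\subsection*{A criterion for all orientations at once}

\begin{proposition}\label{P:Crit}
The rules $(Q,R)$ are topological if and only if $Q$ is a quandle and, for all $a,b,c,d\in Q$,
\begin{align}
(a,b,c)\in R\ &\Longrightarrow\ \T_c=\T_a\T_b, \label{E:V1}\\
(a,b,c)\in R\ &\Longleftrightarrow\ (a\lhd d,\,b\lhd d,\,c\lhd d)\in R, \label{E:V2}\\
(a,b,c)\in R\ &\Longrightarrow\ (b,\,a\lhd b,\,c)\in R. \label{E:V3}
\end{align}
\end{proposition}

\begin{proof}
Consider a move RII in which $\ell$, of color~$c$, starts on the left of a strand of color~$b$. The corresponding colorings of the other side are the solutions $a$ of $a\lhd b=c$. So \eqref{E:Inv} is necessary, and we assume it from now on. On each side of each move, colors then propagate from the ends to all arcs. It remains to compare, for the two sides, which end colors extend to a coloring.

Give a half-edge of color $a$ at a special point the \textit{signed color} $a^+$ if it is incoming, and $a^-$ if it is outgoing. Put $\T_{a^\pm}=\T_a^{\pm1}$, and let translations act on signed colors without changing signs. A strand running clockwise around the point, under a half-edge of signed color~$x$, has its color changed by~$\T_x$.

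\textit{Move RI.} One end of a kink shares its color $b$ with the loop, and the other end has color $b\T_b^{\pm1}$. So the move is respected if and only if \eqref{E:Idem} holds.

\textit{Moves RII, RIII, RIV.} The strand $\ell$ does not affect the colors of the piece above it. For each coloring of that piece, the colors at the two ends of $\ell$ are related by a product of translations. The two positions of $\ell$ give the same product if and only if the product along the loop they form is trivial. For RII this always holds, since $\T_b$ cancels~$\T_b^{-1}$. Around a crossing, a zip and an unzip, the clockwise products are respectively
\[
\T_a^{\pm1}\T_b\T_{a\lhd b}^{\mp1}\T_b^{-1},\qquad \T_a\T_b\T_c^{-1},\qquad \T_c\T_b^{-1}\T_a^{-1}.
\]
Their triviality is \eqref{E:SD} in the first case, and \eqref{E:V1} in the other two.

\textit{Move RVI.} The strand $\ell$ has a single color~$d$. Fix the end colors, and let the vertex pass from the right of $\ell$ to its left. An edge whose end is on the right gains an under-crossing, and an edge whose end is on the left loses one. Either way, its color at the vertex is changed by~$\T_d$. So the move is respected if and only if \eqref{E:V2} holds.

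\textit{Move RV.} Let $V$ be the set of clockwise triples of signed colors allowed at a vertex. It consists of the cyclic rotations of $(a^+,b^+,c^-)$ and $(b^-,a^-,c^+)$, for $(a,b,c)\in R$. If the ends carry $(x,y,z)$ and the first two edges are twisted, then the vertex receives one of
\[
\sigma(x,y,z)=(y,\,x\T_y,\,z),\qquad \sigma^{-1}(x,y,z)=(y\T_x^{-1},\,x,\,z),
\]
see Figure~\ref{pic:Twist}. So RV is respected if and only if $V$ is stable under $\sigma$ and~$\sigma^{-1}$. Applied to $(a^+,b^+,c^-)$, this implies~\eqref{E:V3}.

Conversely, assume all the conditions in the statement, and take $(x,y,z)\in V$. Then $\T_x\T_y\T_z=\Id$, so $z\T_x\T_y=z$ by idempotence. Acting on all three entries, we get
\begin{equation}\label{E:Twist}
(y,\,x\T_y,\,z)\ \xrightarrow{\ \T_y^{-1}\ }\ (y,\,x,\,z\T_x)\ \xrightarrow{\ \T_x^{-1}\ }\ (y\T_x^{-1},\,x,\,z).
\end{equation}
The outer triples are $\sigma^{\pm1}(x,y,z)$, and the middle one is a rotation of $\sigma(z,x,y)$. By~\eqref{E:V2}, the arrows do not affect membership in~$V$. So the six twists of a colored vertex (three pairs of edges, two signs) all lie in $V$ as soon as one of them does. By~\eqref{E:V3}, one does:
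\[
\sigma(a^+,b^+,c^-)=(b^+,(a\lhd b)^+,c^-),\qquad \sigma^{-1}(b^-,a^-,c^+)=((a\lhd b)^-,b^-,c^+).\qedhere
\]
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,font=\small]
\draw (0,1.6) node[above]{$x$} -- (0.5,0.5) -- (1,1.6) node[above]{$y$};
\draw (0.5,0.5) -- (0.5,0) node[below]{$z$};
\begin{scope}[xshift=3.5cm]
\draw (0,1.6) node[above]{$x$} -- (0.85,0.9) node[right]{$x\T_y$} -- (0.5,0.5);
\fill[white] (0.5,1.19) circle (0.12);
\draw (1,1.6) node[above]{$y$} -- (0.15,0.9) node[left]{$y$} -- (0.5,0.5);
\draw (0.5,0.5) -- (0.5,0) node[below]{$z$};
\end{scope}
\begin{scope}[xshift=7.5cm]
\draw (1,1.6) node[above]{$y$} -- (0.15,0.9) node[left]{$y\T_x^{-1}$} -- (0.5,0.5);
\fill[white] (0.5,1.19) circle (0.12);
\draw (0,1.6) node[above]{$x$} -- (0.85,0.9) node[right]{$x$} -- (0.5,0.5);
\draw (0.5,0.5) -- (0.5,0) node[below]{$z$};
\end{scope}
\end{tikzpicture}
\caption{A vertex and two of its twists, in signed colors}\label{pic:Twist}
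\end{figure}

\subsection*{Qualgebras and squandles}

\begin{corollary}\label{C:Col}
Let $Q$ carry an operation $\lhd$, together with a product $\op$ or a map $a\mapsto a^2$. The rules with $R=\{(a,b,a\op b)\}$ are topological if and only if $Q$ is a qualgebra. Those with $R=\{(a,a,a^2)\}$ are topological if and only if $Q$ is a squandle. For a qualgebra or a squandle, the number of colorings is therefore an invariant of graphs.
\end{corollary}

\begin{proof}
Over a quandle, conditions \eqref{E:V1}--\eqref{E:V3} read \eqref{E:Comp}, \eqref{E:D}, \eqref{E:Comm} in the first case. In the second they read \eqref{E:SQ1}, \eqref{E:SQ2} and $a\lhd a=a$.
\end{proof}

Taking $a^2=a\op a$ covers the \textit{isosceles} qualgebra colorings of~\cite{Lebed}.

\begin{remark}
An unoriented $3$-valent graph has an even number of vertices. Join them all to one new vertex, orient the result along an Euler circuit, and delete the new edges. This standard trick produces a well-orientation. Collecting the values of an invariant over all well-orientations gives an invariant of unoriented graphs.
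\end{remark}

The qualgebra axioms, even with associativity, do not imply every identity between conjugation and multiplication in groups. This is \cite[3.13]{Lebed}, which we reprove in Appendix~\ref{A:Free}.

\begin{proposition}\label{P:Free}
On two or more generators, the natural map from the free associative qualgebra to the free group is not injective.
\end{proposition}

\section{Qualgebras and squandles with $4$ elements}\label{sec:Four}

A structure is \textit{trivial} if all its translations are the identity. In that case the axioms allow any squaring map, and exactly the commutative products.

Put $P=\{p,q,r,s\}$ and $N=\{p,q,s\}$, and let $\tau$ be the transposition of $p$ and~$q$. Define $\lhd$ on $P$ by $\T_r=\tau$ and $\T_x=\Id$ for $x\in N$. Each $\T_x$ is an automorphism of $\lhd$ fixing~$x$, so $P$ is a quandle.

\begin{proposition}\label{P:Four}
A non-trivial qualgebra or squandle has at least $4$ elements. Up to isomorphism, those with $4$ elements are the following, and they are pairwise non-isomorphic.
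\begin{enumerate}
\item Nine qualgebras on the quandle~$P$. The product is commutative, $q\op q$ and $q\op s$ are arbitrary elements of~$N$, and
\[
r\op x=r\ \ (x\in N),\qquad r\op r=s\op s=p\op q=s,\qquad p\op p=(q\op q)\tau,\qquad p\op s=(q\op s)\tau.
\]
\item Three squandles on the quandle~$P$, with $q^2\in N$ arbitrary, $p^2=(q^2)\tau$ and $r^2=s^2=s$.
\item The squandle $S_3^2$ formed by the identity and the transpositions in the symmetric group~$S_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q$ be a non-trivial squandle with at most $4$ elements; this includes qualgebras. Call $x$ \textit{active} if $\T_x\ne\Id$. As in \cite[5.8]{Lebed}, an active $x$ differs from~$x^2$ by~\eqref{E:SQ1}, and $\T_x$ fixes both by \eqref{E:Idem} and~\eqref{E:SQ2}. Hence $\#Q=4$, and $\T_x$ \textit{swaps the two elements other than $x$ and~$x^2$}. By~\eqref{E:SQ1}, no square is active.

Choose an active $r$, put $s=r^2$, and name the other elements $p$ and~$q$. Then $\T_r=\tau$, and $\T_q=\tau\T_p\tau$ by~\eqref{E:SD}. So $p$ and $q$ are both active or both inactive.

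If both are active, then all squares equal~$s$, and each of $p,q,r$ swaps the other two. This is~$S_3^2$. It carries no qualgebra product, because the $3$-cycle $\T_p\T_r$ is not a translation.

If both are inactive, then $Q$ is the quandle~$P$. The squandle axioms say exactly that squaring takes values in $N$ and commutes with~$\tau$. Since $s$ is the only $\tau$-fixed element of~$N$, this gives item~2. For a product, \eqref{E:Comp} says that $x\op y=r$ if and only if exactly one of $x,y$ is~$r$. Given this, \eqref{E:Comm} is commutativity, and \eqref{E:D} says that $\tau$ preserves~$\op$. The $\tau$-invariant unordered pairs $rr$, $ss$, $pq$ must then have product~$s$. The remaining pairs in $N$ form two orbits, $\{qq,pp\}$ and $\{qs,ps\}$, each allowing a free choice in~$N$. This gives item~1.

Finally, $S_3^2$ has three active elements and $P$ has one. An isomorphism between structures on $P$ fixes $r$ and $s=r^2$, so it is $\Id$ or~$\tau$. Both are automorphisms of every listed structure on~$P$, so distinct structures are not isomorphic.
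\end{proof}

\section{$2$-cocycles and weight invariants of graphs}\label{sec:Coc}

\subsection*{Weights as colors}

Let $(Q,R)$ be topological rules, and take maps $\chi\colon Q^2\to A$ and $\lambda\colon R\to A$. The crossing in Figure~\ref{pic:Rules} gets weight $\chi(a,b)$ if its under-strand runs from $a$ to $a\lhd b$, and $-\chi(a,b)$ otherwise. An unzip gets weight $\lambda(a,b,c)$, and a zip gets $-\lambda(a,b,c)$.

\begin{definition}
The pair $(\chi,\lambda)$ is a \emph{$2$-cocycle} if, for all $a,b,d\in Q$,
\begin{equation}\label{E:Z0}
\chi(a,a)=0,\qquad \chi(d,a)+\chi(d\lhd a,b)=\chi(d,b)+\chi(d\lhd b,a\lhd b),
\end{equation}
and, for all $(a,b,c)\in R$ and $d\in Q$,
\begin{align}
\chi(d,c)&=\chi(d,a)+\chi(d\lhd a,b), \label{E:Z1}\\
\chi(c,d)+\lambda(a\lhd d,b\lhd d,c\lhd d)&=\chi(a,d)+\chi(b,d)+\lambda(a,b,c), \label{E:Z2}\\
\chi(a,b)+\lambda(a,b,c)&=\lambda(b,a\lhd b,c). \label{E:Z3}
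\end{align}
\end{definition}

Equations~\eqref{E:Z0} define the quandle cocycles of~\cite{CJKLS}. Writing $\lambda(a,b)$ for $\lambda(a,b,a\op b)$, one recovers the qualgebra $2$-cocycles of~\cite{Lebed}. Writing $\lambda(a)$ for $\lambda(a,a,a^2)$, one recovers the squandle $2$-cocycles; in that case \eqref{E:Z3} repeats $\chi(a,a)=0$.

For knots and links, Carter, Elhamdadi, Nikiforou and Saito~\cite{CENS} interpreted cocycle weights as obstructions to lifting colorings to an Abelian extension. We adapt their construction to vertices, and use it to deduce invariance from Proposition~\ref{P:Crit}. A different interpretation, through a classifying space for associative qualgebras, is given in~\cite{CLY}.

\begin{proposition}\label{P:Boltz}
The weight function $(\chi,\lambda)$ is Boltzmann if and only if it is a $2$-cocycle.
\end{proposition}

\begin{proof}
Define rules on $\widetilde Q=Q\times A$ by
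\begin{gather*}
(a,u)\lhd(b,v)=(a\lhd b,\ u+\chi(a,b)),\\
\widetilde R=\{((a,u),(b,v),(c,w)) \mid (a,b,c)\in R,\ u+v-w=\lambda(a,b,c)\}.
\end{gather*}
Translations of $\widetilde Q$ are bijective. The other conditions of Proposition~\ref{P:Crit} hold in the first coordinate. In the second, the quandle axioms read~\eqref{E:Z0}, and \eqref{E:V1}--\eqref{E:V3} read \eqref{E:Z1}--\eqref{E:Z3}. So $(\widetilde Q,\widetilde R)$ is topological if and only if $(\chi,\lambda)$ is a $2$-cocycle.

Now a $\widetilde Q$-coloring is a $Q$-coloring together with a \textit{height} in $A$ on each arc. Heights are constant along over-strands, and at each special point
\begin{equation}\label{E:Height}
\text{sum of outgoing heights}-\text{sum of incoming heights}=\text{weight}.
\end{equation}
As an abstract graph, a side of a move is a disjoint union of intervals and tripods. Charge the weight of each crossing to the component that passes under. Given a $Q$-coloring, heights at the ends then extend to the arcs if and only if \eqref{E:Height} holds for each component as a whole, and the extension is unique. So $(\widetilde Q,\widetilde R)$ is topological if and only if every move preserves the weight of every component.

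This is the Boltzmann property, because in each move at most one component can change its weight. Indeed, RI and RV have only one component; in RII--RIV the piece above $\ell$ keeps its colors; and in RVI the strand $\ell$ has weight~$0$.
\end{proof}

\begin{corollary}
For a $2$-cocycle of a qualgebra or a squandle, the multi-set of the weights of all colorings is an invariant of graphs.
\end{corollary}

The \textit{$2$-coboundary} $\delta\f=(\chi_\f,\lambda_\f)$ of a map $\f\colon Q\to A$ is given by
\[
\chi_\f(a,b)=\f(a\lhd b)-\f(a),\qquad \lambda_\f(a,b,c)=\f(a)+\f(b)-\f(c).
\]

\begin{proposition}\label{P:Cob}
A $2$-coboundary is a $2$-cocycle, and it gives weight $0$ to every colored graph diagram.
\end{proposition}

\begin{proof}
Give each arc of color $a$ the height~$\f(a)$. Then \eqref{E:Height} holds at every special point. On summing, inner arcs cancel. So the weight of a sub-diagram depends only on its end colors, which makes $\delta\f$ Boltzmann, and the weight is $0$ when there are no ends.
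\end{proof}

We write $B^2(Q;A)\subseteq Z^2(Q;A)$ for the groups of $2$-coboundaries and $2$-cocycles, and $H^2(Q;A)$ for their quotient.

\subsection*{Second cohomology of size $4$ qualgebras}

\begin{proposition}
For each of the nine qualgebras of Proposition~\ref{P:Four} and any Abelian group~$A$,
\[
Z^2(P;A)\cong A^8,\qquad B^2(P;A)\cong A^3\oplus 2A,\qquad H^2(P;A)\cong A^4\oplus A/2A.
\]
In particular, for $A=\ZZ$ these groups are $\ZZ^8$, $\ZZ^4$ and $\ZZ^4\oplus\ZZ/2$.
\end{proposition}

\begin{proof}
Call a cocycle \textit{normalized} if $\lambda(x,r)=0$ for all $x\in N$. Since $x\op r=r$, we have $\lambda_\f(x,r)=\f(x)$ for $x\in N$. Hence $Z^2$ is the direct sum of the group $Z_0$ of normalized cocycles and of $\{\delta\f\mid\f(r)=0\}\cong A^3$.

Take a normalized cocycle. Equation~\eqref{E:Z1} with $a\in N$ and $b=c=r$ gives $\chi(d,a)=0$ for all~$d$. By~\eqref{E:Z3} with $b\in N$, the map $\lambda$ is then symmetric. By~\eqref{E:Z3} with $b=r$, we get $\chi(a,r)=\lambda(a\tau,r)-\lambda(a,r)=0$. So $\chi=0$, and \eqref{E:Z2} says that $\lambda$ is $\tau$-invariant. Conversely, for a symmetric $\tau$-invariant $\lambda$ the pair $(0,\lambda)$ is a cocycle, since $\lambda(b,a\lhd b)=\lambda(b\lhd b,a\lhd b)=\lambda(b,a)$. Thus $Z_0\cong A^5$, with coordinates
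\[
\lambda(q,q),\quad \lambda(q,p),\quad \lambda(q,s),\quad \lambda(s,s),\quad \lambda(r,r).
\]
A coboundary $\delta\f$ is normalized if and only if $\f$ vanishes on~$N$. Its coordinates are then $(0,0,0,0,2\f(r))$, and the result follows.
\end{proof}

\subsection*{Second cohomology of finite squandles}

For squandles no case analysis is needed. We pass through real coefficients, as one classically does for finite groups.

\begin{proposition}\label{P:Sq}
For a finite squandle~$Q$, the groups $Z^2(Q;\ZZ)$ and $B^2(Q;\ZZ)$ are free of rank~$\#Q$, and
\[
H^2(Q;\ZZ)\cong\{\psi\colon Q\to\RR/\ZZ \mid \psi(a\lhd b)=\psi(a),\ \psi(a^2)=2\psi(a)\text{ for all }a,b\}.
\]
\end{proposition}

\begin{proof}
A map $f\colon Q\to\RR$ with $f(a^2)=2f(a)$ for all $a$ is zero: look at a point where $|f|$ is maximal. This has two consequences. First, the endomorphism $\f\mapsto\lambda_\f$ of $\RR^Q$ is injective, hence bijective. Second, a real cocycle is determined by~$\lambda$, since for $\lambda=0$ equation~\eqref{E:Z2} reads $\chi(a^2,d)=2\chi(a,d)$.

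Every real cocycle is therefore $\delta\f$ for a unique $\f\in\RR^Q$. It is integer-valued if and only if $\psi=\f \bmod \ZZ$ satisfies the two displayed equations. It lies in $B^2(Q;\ZZ)$ if and only if $\psi=0$. This gives~$H^2$. Finally, $Z^2(Q;\ZZ)$ embeds in $\ZZ^Q$ via $\lambda$ and contains $B^2(Q;\ZZ)\cong\ZZ^Q$, which gives the ranks.
\end{proof}

\begin{corollary}
Among the four squandles of Proposition~\ref{P:Four}, the one on $P$ with $q^2=s$ has $H^2(Q;\ZZ)\cong(\ZZ/2)^2$. The other three have $H^2(Q;\ZZ)\cong\ZZ/2$.
\end{corollary}

\begin{proof}
In all four cases, the equations give $\psi(s)=0$, $2\psi(r)=0$ and $\psi(p)=\psi(q)$. For $S_3^2$ the only further condition is $\psi(q)=\psi(r)$. For $P$ it is $2\psi(q)=\psi(q^2)$, which means $2\psi(q)=0$ if $q^2=s$, and $\psi(q)=0$ otherwise.
\end{proof}

\begin{remark}
The same maximum argument handles finite trivial qualgebras over~$\ZZ$. There \eqref{E:Z1} gives $\chi(d,a\op a)=2\chi(d,a)$, so $\chi=0$. The cocycles are then exactly the pairs $(0,\lambda)$ with $\lambda$ symmetric, in agreement with \cite[6.7]{Lebed}.
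\end{remark}

\section{Going further}

Propositions~\ref{P:Crit} and~\ref{P:Boltz} do not require the third color at a vertex to be a function of the first two. They apply as they stand to partially defined or multi-valued products.

The proof of Proposition~\ref{P:Sq} also shows that every integer-valued cocycle of a finite squandle is a real coboundary. By Proposition~\ref{P:Cob}, all its weights on graph diagrams vanish. To improve on the counting invariant of a finite squandle, one therefore has to use coefficient groups with torsion.

\appendix
\section{Proof of Proposition~\ref{P:Free}}\label{A:Free}

Write $a\wlhd b=a\T_b^{-1}$. For distinct generators $a$ and~$b$, consider the two elements used in~\cite{Lebed}:
\[
(b\lhd a)\op(a\lhd b)\qquad\text{and}\qquad((a\wlhd b)\lhd a)\op b.
\]
Both map to $a^{-1}bab^{-1}ab$ in the free group. To separate them, we use the classical fact that Hurwitz moves preserve the subgroup generated by the factors of a product (see for instance~\cite{LT}).

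On the set of pairs $(g,H)$, where $H$ is a subgroup of $S_3$ and $g\in H$, put
\[
(g,H)\lhd(h,K)=(h^{-1}gh,\ h^{-1}Hh),\qquad (g,H)\op(h,K)=(gh,\ \langle H,K\rangle).
\]
The product is associative. Translations are conjugations, which gives \eqref{E:Inv}, \eqref{E:SD}, \eqref{E:Comp} and~\eqref{E:D}. Axiom~\eqref{E:Idem} holds because $g\in H$. Axiom~\eqref{E:Comm} holds because $h\in K$, so that $\langle K,h^{-1}Hh\rangle=\langle H,K\rangle$. We thus have an associative qualgebra.

Put $[g]=(g,\langle g\rangle)$. Send $a$ to $[(12)]$, $b$ to $[(23)]$, and the other generators anywhere. Our two elements go to
\[
[(13)]\op[(13)]=(1,\langle(13)\rangle)\qquad\text{and}\qquad[(23)]\op[(23)]=(1,\langle(23)\rangle),
\]
which are different.\qed

\end{document}
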